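# Sparsity replaces dimension: a sharp FitzGerald–Horn theorem for all graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of FitzGerald and Horn, every entrywise power $\alpha\ge n-2$ preserves positive semidefiniteness of nonnegative $n\times n$ matrices. We prove that the same threshold works for matrices of any size with at most $n$ nonzero entries in each row. In fact, these two classes of matrices have exactly the same entrywise positivity preservers vanishing at $0$. Hence every graph of maximum degree $\Delta$ has critical exponent at most $\Delta-1$, which is sharp. For matrices with entries of both signs we prove a Brooks-type theorem: among connected graphs, the bound fails only for even cycles and cocktail party graphs.

## 1. Introduction and main results

Write $\mathbb N=\{1,2,\dots\}$. For $I\subset\mathbb R$, let $\mathbb P_n(I)$ be the set of symmetric positive semidefinite (p.s.d.) $n\times n$ matrices with entries in $I$. We write $A\succeq B$ when $A-B$ is p.s.d., and $A\circ B$ for the entrywise product. A function $f$ *preserves* a set of matrices if $f[A]:=(f(a_{ij}))$ is p.s.d. for every $A$ in the set.

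The basic examples are the powers $x^\alpha$ on $[0,\infty)$ and their extensions $\psi_\alpha(x)=\operatorname{sgn}(x)|x|^\alpha$ and $\phi_\alpha(x)=|x|^\alpha$, all taken to vanish at $0$. Their behavior in a fixed dimension is classical.

**Theorem 1.1** (FitzGerald–Horn [7]; Bhatia–Elsner [3], Hiai [12], Guillot–Khare–Rajaratnam [8]). *Let $n\ge2$. Then $x^\alpha$ preserves $\mathbb P_n([0,\infty))$ exactly for $\alpha\in\mathbb N\cup[n-2,\infty)$. For $\psi_\alpha$ and $\phi_\alpha$ on $\mathbb P_n(\mathbb R)$, the same holds with $\mathbb N$ replaced by $2\mathbb N-1$ and $2\mathbb N$ respectively.*

We now impose zeros. For a finite simple graph $G=(V,E)$, let $\mathbb P_G(I)$ consist of the matrices in $\mathbb P_{|V|}(I)$ with $a_{ij}=0$ whenever $i\ne j$ are non-adjacent.

**Definition 1.2** ([9, 10]). Let $\mathcal H_G$ be the set of $\alpha$ for which $x^\alpha$ preserves $\mathbb P_G([0,\infty))$. The *critical exponent* $CE_H(G)$ is the least $\alpha$ with $[\alpha,\infty)\subset\mathcal H_G$. Using $\psi_\alpha$ and $\phi_\alpha$ on $\mathbb P_G(\mathbb R)$ instead gives $\mathcal H_G^\psi$, $\mathcal H_G^\phi$, $CE_H^\psi(G)$ and $CE_H^\phi(G)$.

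Let $K_n^{(1)}$ denote $K_n$ minus an edge, and let $r(G)$ be the largest $r$ such that $G$ has $K_r^{(1)}$ as a subgraph.

**Theorem 1.3** (Guillot–Khare–Rajaratnam [9, 10]). *If $G$ is chordal with at least two vertices, then $\mathcal H_G$, $\mathcal H^\psi_G$ and $\mathcal H^\phi_G$ equal the corresponding sets for $K_{r(G)}$. In particular, all three critical exponents equal $r(G)-2$.*

The same authors treated cycles and bipartite graphs, and asked whether $CE_H(G)=r(G)-2$ for every graph. Bouthat and Guillot [5] recently answered no: the house graph has critical exponent $3/2$. They also proved that $CE_H(G)$ is at most $2$ for triangle-free graphs, at most $3$ for planar graphs, and at most the treewidth in general.

Treewidth can be linear in $|V|$ even when the maximum degree $\Delta(G)$ is $3$. The general bound of [5] therefore misses a standard kind of sparsity, in which each row has few nonzero entries. Our main result settles this case exactly, and does so for arbitrary functions.

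**Theorem 1.4** (Main result). *Let $n\in\mathbb N$, let $I=[0,R)$ with $0<R\le\infty$, and let $f:I\to\mathbb R$ satisfy $f(0)=0$. The following are equivalent:*

1. *$f$ preserves $\mathbb P_n(I)$.*
2. *$f$ preserves $\mathbb P_G(I)$ for every graph $G$ with $\Delta(G)\le n-1$.*

Condition (2) covers all p.s.d. matrices over $I$, of all sizes, with at most $n$ nonzero entries per row. No regularity of $f$ is assumed. Theorems 1.1 and 1.3 now give:

**Corollary 1.5.** *Every graph $G$ of maximum degree $\Delta\ge2$ satisfies*
$$r(G)-2\le CE_H(G)\le\Delta-1 .$$
*If $G$ contains $K_{\Delta+1}^{(1)}$, then $\mathcal H_G=\mathbb N\cup[\Delta-1,\infty)$.*

For chordal graphs the upper bound was observed in [9, Remark 1.5].

Negative entries create exceptions, and we determine all of them. For $k\ge2$, the *cocktail party graph* $O_k$ is $K_{2k}$ minus a perfect matching. It is regular of degree $2k-2$.

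**Theorem 1.6.** *Let $G$ be connected, with maximum degree $\Delta\ge2$. Then*
$$[\Delta-1,\infty)\subset\mathcal H_G^\psi\cap\mathcal H_G^\phi$$
*if and only if $G$ is neither an even cycle nor a cocktail party graph. In the exceptional cases both sets contain $[\Delta,\infty)$. Moreover,*
$$\mathcal H^\phi_{O_k}=2\mathbb N\cup[2k-2,\infty).$$

We end this section with some remarks. First, Bouthat and Guillot [4] have characterized the preservers of $\mathbb P_n((0,R))$ by differential inequalities. By Theorem 1.4, their criterion also decides which continuous $f$ with $f(0)=0$ are preservers for all graphs of maximum degree less than $n$. The analogous problem for trees was solved in [11].

Second, Theorem 1.4 applies to infinite kernels, since it applies to each finite principal submatrix. For example, if $\varphi\ge0$ is a positive definite function on a group, supported on $n\ge3$ elements, then $\varphi^\alpha$ is positive definite for all $\alpha\ge n-2$.

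Finally, the tools of the proof also apply to graphs of large degree. In Section 3 we show that the formula $r(G)-2$ is correct for every graph when one restricts to completely positive matrices. We also give a bound in terms of the chromatic number, which is sharp for $\phi_\alpha$.

## 2. Proof of the main result

Fix $I=[0,R)$, and let $\mathcal F_n$ be the set of $f:I\to\mathbb R$ with $f(0)=0$ that preserve $\mathbb P_n(I)$. These sets decrease with $n$ and are closed under pointwise limits. The proof is an induction: dividing $f$ by $x$ lowers $n$ by one, and deleting a maximal independent set lowers the degree by one. To avoid any loss, the independent set has to be chosen carefully.

The *support* of a symmetric matrix is the set of indices of its nonzero rows. A symmetric matrix $X$ is *positive on $S$* if its principal submatrix $X_S$ is p.s.d. The Schur product theorem gives
$$M\succeq0\ \text{ and }\ X\text{ positive on the support of }M\quad\Longrightarrow\quad M\circ X\succeq0. \tag{2.1}$$
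We write $N[v]$ for the set consisting of a vertex $v$ and its neighbors.

**Lemma 2.1.** *Let $J$ be an independent set in $G$, and let $A\in\mathbb P_G(\mathbb R)$. For $v\in J$ put $P_v:=(a_{iv}a_{jv}/a_{vv})_{i,j}$, with $P_v:=0$ if $a_{vv}=0$. Then*
$$A=\sum_{v\in J}P_v+B, \tag{2.2}$$
*where $P_v\succeq0$ is supported in $N[v]$ and $B\succeq0$ is supported in $V\setminus J$. Consequently, $A\circ X\succeq0$ whenever $X$ is positive on $V\setminus J$ and on $N[v]$ for each $v\in J$.*

*Proof.* Write $A$ as the Gram matrix of vectors $z_i$. The vectors $z_v$, $v\in J$, are pairwise orthogonal, and $P_v$ is the Gram matrix of the projections of the $z_i$ onto $\mathbb Rz_v$. Let $B$ be the Gram matrix of their projections onto $\{z_v:v\in J\}^\perp$. This gives (2.2), and (2.1) gives the last assertion. ∎

Each partial sum in (2.2) is p.s.d. with diagonal at most that of $A$. So its entries lie in $(-R,R)$ if those of $A$ do.

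The splitting (2.2) is an instance of the chordal decomposition in [1]. The idea of writing $A^{\circ\alpha}=A\circ A^{\circ(\alpha-1)}$ and testing the second factor on the bags of a tree-decomposition appears in [5, Lemma 2.1]. To use it for general functions we need the following result.

**Theorem 2.2** (Bouthat–Guillot [4, Theorem 1.1 and Sections 3.2, 4.1]). *A smooth function $f$ on $(0,R)$ preserves $\mathbb P_n((0,R))$ if and only if it preserves the rank one matrices in that set and $f^{(k)}\ge0$ for $0\le k\le n-1$. In that case, if $n\ge3$, then $f'$ preserves $\mathbb P_{n-1}((0,R))$.*

**Proposition 2.3.** *Let $n\ge3$ and $f\in\mathcal F_n$.*

1. *If $A\succeq B$ both lie in $\mathbb P_{n-1}(I)$, then $f[A]\succeq f[B]$.*
2. *There exist $c\ge0$ and $h\in\mathcal F_{n-1}$ with $f(x)=cx+x\,h(x)$.*
3. *The odd extension $F$ of $f$ preserves $\mathbb P_3((-R,R))$.*

*Proof.* Suppose first that $f$ is smooth on $(0,R)$. Then $f,f',f''\ge0$ there, by Theorem 2.2. For small $x>0$, apply $f$ to the p.s.d. matrix
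$$\begin{pmatrix}2x&x&x\\x&x&0\\x&0&x\end{pmatrix}$$
and test against $(1,-1,-1)$. This gives $f(2x)\ge2f(x)$, so $f(0+)=0$. The limit $c:=f'(0+)\in[0,\infty)$ exists, and hence $f\in C^1(I)$. By Theorem 2.2 and continuity, $f'$ preserves $\mathbb P_{n-1}(I)$.

Part (1) now follows from the identity used by FitzGerald and Horn:
$$f[A]-f[B]=(A-B)\circ\int_0^1f'[tA+(1-t)B]\,dt. \tag{2.3}$$

For (2), put $q(x):=\int_0^1f'(tx)\,dt$. Then $q$ is continuous on $I$, $q(0)=c$, $f(x)=xq(x)$, and $q$ preserves $\mathbb P_{n-1}(I)$. By Theorem 2.2, $q^{(k)}\ge0$ on $(0,R)$ for $0\le k\le n-2$. Since $q$ is nondecreasing, $h:=q-c$ satisfies the same inequalities.

For $u\in(0,\sqrt R)^n$ and $D=\operatorname{diag}(u)$ we have
$$q[uu^T]=D^{-1}f[uu^T]D^{-1}\succeq0.$$
Write $u=(w,u_n)$ and let $u_n\to0$. All entries of the last row and column tend to $c$. Testing the limit against $(y,-\sum_iy_i)$ gives $y^Th[ww^T]y\ge0$ for every $y\in\mathbb R^{n-1}$. Thus $h$ preserves the rank one matrices in $\mathbb P_{n-1}((0,R))$. By Theorem 2.2 and continuity, $h\in\mathcal F_{n-1}$.

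For (3), note that $F\in C^1$ and $F'(x)=f'(|x|)$. Taking absolute values preserves $2\times2$ p.s.d. matrices, so $F'$ preserves $\mathbb P_2((-R,R))$. Given $A\in\mathbb P_3((-R,R))$, use (2.2) to write $A=ww^T+B$ with $B\succeq0$ supported in $\{1,2\}$. By (2.1) and the identity (2.3) for $F$, we have $F[A]\succeq F[ww^T]$. Also $F[ww^T]=D\,f[|w||w|^T]\,D\succeq0$, where $D=\operatorname{diag}(\operatorname{sgn}w_i)$.

Now let $f\in\mathcal F_n$ be arbitrary. It is continuous on $(0,R)$, as is every preserver of $\mathbb P_2((0,R))$ [13]. Take smooth probability densities $\eta_\varepsilon$ compactly supported in $(0,\varepsilon)$, and set
$$f_\varepsilon(x):=\int\eta_\varepsilon(s)f(e^{-s}x)\,ds.$$
These functions lie in $\mathcal F_n$, are smooth on $(0,R)$, and converge pointwise to $f$. Parts (1) and (3) pass to the limit. In (2), the constants satisfy $0\le c_\varepsilon\le f_\varepsilon(x_0)/x_0$ for any fixed $x_0\in(0,R)$, so they converge along a subsequence. Along it, the functions $h_\varepsilon$ converge pointwise to the required $h$. ∎

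Members of $\mathcal F_2$ are nonnegative and nondecreasing, so part (1) also holds for $n=2$. We use it in the following form, for matrices of any size.

> **(M)** Let $m\ge2$ and $g\in\mathcal F_m$, and let $A\succeq B\succeq0$ have entries in $I$. Then $g[A]-g[B]$ is positive on every set of at most $m-1$ indices. In particular, $g[A]\succeq g[B]$ if the support of $A-B$ has at most $m-1$ elements.

The next lemma is the base of the induction. It extends the result for $\psi_\alpha$ on cycles in [9].

**Lemma 2.4.** *Every $f\in\mathcal F_3$ preserves $\mathbb P_G(I)$ when $\Delta(G)\le2$.*

*Proof.* Each component of $G$ is a subgraph of a cycle. So it suffices to show that the odd extension $F$ preserves $\mathbb P_{C_\ell}((-R,R))$ for all $\ell\ge3$. The case $\ell=3$ is Proposition 2.3(3).

Let $\ell\ge4$, and let $v$ be a vertex with neighbors $p,q$. Write $A=P_v+B$ as in (2.2). The pattern of $B$ is contained in the cycle obtained by deleting $v$ and joining $p$ to $q$. Thus $F[P_v]$ and $F[B]$ are p.s.d. by induction.

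The matrix $F[A]-F[P_v]-F[B]$ is supported in $\{p,q\}$. Its $(p,q)$ entry vanishes because $a_{pq}=0$ and $F$ is odd. Its diagonal is nonnegative, because Proposition 2.3(2) shows that $f(x)/x$ is nondecreasing, whence $f(x+y)\ge f(x)+f(y)$. Hence $F[A]\succeq0$. ∎

**Lemma 2.5.** *Let $n\ge3$ and $f\in\mathcal F_n$. Let $M_1,\dots,M_\ell$ be entrywise nonnegative p.s.d. matrices whose sum has entries in $I$. Suppose their supports satisfy $|S_i|\le n$ and $|S_i\cap S_j|\le n-2$ for $i\ne j$. Then $f[M_1+\dots+M_\ell]\succeq0$.*

*Proof.* Put $M=M_\ell$ and $A=\sum_{i<\ell}M_i$. We have $f[M]\succeq0$, and $f[A]\succeq0$ by induction on $\ell$. The difference $D=f[A+M]-f[A]-f[M]$ is supported in $S_\ell$, so restrict all matrices to $S_\ell$. Each $M_i$ with $i<\ell$ then has support of size at most $n-2$. With $h\in\mathcal F_{n-1}$ from Proposition 2.3(2),
$$D=\sum_{i<\ell}M_i\circ\big(h[A+M]-h[A]\big)+M\circ\big(h[A+M]-h[M]\big).$$
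The terms of the sum are p.s.d. by (M) and (2.1). Adding the $M_i$ to $M$ one at a time and using (M) gives $h[A+M]\succeq h[M]$. So the last term is p.s.d. too, and $D\succeq0$. ∎

We next show that two missing edges save one dimension. By Theorem 1.3, one missing edge does not.

**Lemma 2.6.** *Let $m\ge3$, and let $H$ be a graph on $m+1$ vertices with at least two non-edges. Then every $f\in\mathcal F_m$ preserves $\mathbb P_H(I)$.*

*Proof.* Let $A\in\mathbb P_H(I)$.

*Case 1: there are non-edges $xy$ and $xz$ with $y\ne z$.* Write $A=P_x+P_y+B$ as in (2.2). The matrices $P_x,P_y$ are entrywise nonnegative, and the support of $B$ has at most $m-1$ elements. So $f[A]\succeq f[P_x+P_y]$ by (M). The support of $P_x$ omits $y$ and $z$, and that of $P_y$ omits $x$. Each support therefore has at most $m$ elements, and they share at most $m-2$. Lemma 2.5 gives $f[P_x+P_y]\succeq0$.

*Case 2: there are disjoint non-edges $xx'$ and $yy'$.* We claim that $A$ is a sum of p.s.d. matrices with supports of size at most $m-1$. Given this, write $f(t)=ct+t\,h(t)$ with $c\ge0$ and $h\in\mathcal F_{m-1}$. Then $f[A]=cA+A\circ h[A]\succeq0$ by (2.1).

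Such sums form a closed cone, so in proving the claim we may assume that $A$ is positive definite. Let $T=\{x,x',y,y'\}$. Changing the signs of the rows and columns $y,y'$ of $A_T$ produces a positive definite matrix $M$ with nonpositive off-diagonal entries. Such a matrix has a nonnegative inverse, so $z=M^{-1}\mathbf 1$ has positive entries. With $Z=\operatorname{diag}(z)$, the equation $Mz=\mathbf 1$ shows that $ZA_TZ$ is diagonally dominant. Hence $A_T=\sum_jN_j$, where each $N_j\succeq0$ is supported on at most two indices.

Let $A_{*,T}$ consist of the columns of $A$ indexed by $T$, and put $L=A_{*,T}A_T^{-1}$. The rows of $L$ indexed by $T$ form the identity matrix, and
$$A=\sum_jLN_jL^T+B,$$
where $B\succeq0$ is the Schur complement of $A_T$, padded with zeros. Every summand has at least two zero rows indexed by $T$. This proves the claim. ∎

For powers, Case 1 follows from Theorem 1.3 and Case 2 from [5, Remark 2.7]. The decomposition of $A_T$ is a special case of a theorem of Berman and Grone [2].

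The last ingredient selects the independent set.

**Lemma 2.7.** *Let $U_1,\dots,U_\ell$ be disjoint vertex sets in a graph. Suppose each $U_i$ contains two non-adjacent vertices $p_i,q_i$, each with at most one neighbor outside $U_i$. Then some maximal independent set meets every pair $\{p_i,q_i\}$.*

*Proof.* The edges of the graph among these $2\ell$ vertices form a matching. The pairs $p_iq_i$ form a second matching. A union of two matchings is bipartite, and either side of a bipartition is an independent set meeting every pair. Extend it to a maximal one. ∎

**Proof of Theorem 1.4.** Taking $G=K_n$ shows that (2) implies (1). We prove the converse by induction on $n$. For $n\le2$ every component of $G$ has at most $n$ vertices, and $n=3$ is Lemma 2.4.

Let $n\ge4$, $f\in\mathcal F_n$ and $\Delta(G)\le n-1$. We may assume that $G$ is connected and has more than $n$ vertices. Then $G$ contains no $K_n$.

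Call a set $Q$ of $n$ vertices a *block* if it induces $K_n^{(1)}$. Its two non-adjacent vertices are its *tips*, and the other $n-2\ge2$ vertices are *inner*. An inner vertex $v$ has $N[v]=Q$. A tip has at most one neighbor outside $Q$.

We claim that distinct blocks are disjoint. Suppose that $u$ lies in blocks $Q$ and $Q'$.

- If $u$ is inner in both, then $Q=N[u]=Q'$.
- If $u$ is a tip of both, then it is adjacent to the inner vertices of both. Since $2(n-2)>n-1$, the blocks share an inner vertex, and again $Q=Q'$.
- Suppose $u$ is inner in $Q$ and a tip of $Q'$. Two inner vertices of $Q'$ lie in $N[u]=Q$. Both are adjacent to the other tip of $Q'$, which is outside $Q$. So they are the two tips of $Q$. This is impossible, as they are adjacent.

By Lemma 2.7, there is a maximal independent set $J$ containing a tip of every block. No inner vertex belongs to $J$, so $N[v]$ is not a block for any $v\in J$.

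Write $f(x)=cx+x\,h(x)$ with $c\ge0$ and $h\in\mathcal F_{n-1}$, and let $A\in\mathbb P_G(I)$. By maximality, every vertex outside $J$ has a neighbor in $J$. Thus $\Delta(G-J)\le n-2$, and $h[A]$ is positive on $V\setminus J$ by induction.

For $v\in J$, either $|N[v]|\le n-1$, or $N[v]$ has $n$ vertices and at least two non-edges. In both cases $h[A]$ is positive on $N[v]$, in the second by Lemma 2.6 with $m=n-1$. Lemma 2.1 now gives
$$f[A]=cA+A\circ h[A]\succeq0. \qquad ∎$$

## 3. Real entries and large degrees: results and open problems

### 3.1 A Brooks-type theorem

Case 2 of Lemma 2.6 used the nonnegativity of the entries, and the cocktail party graphs show that this is necessary. The following example is close to the rank two cosine matrices of Bhatia and Elsner [3], which have the same zero pattern in even dimensions.

**Lemma 3.1.** *For $k\ge2$, $\mathcal H^\phi_{O_k}=2\mathbb N\cup[2k-2,\infty)$.*

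*Proof.* The inclusion $\supset$ follows from Theorem 1.1. Since $O_k$ contains a path on three vertices, Theorem 1.3 excludes $\alpha<1$. So let $1\le\alpha<2k-2$ with $\alpha\notin2\mathbb N$.

For small $\varepsilon>0$, the Gram matrix $A$ of the vectors $(1,\varepsilon j)$ and $(-\varepsilon j,1)$, $0\le j\le k-1$, lies in $\mathbb P_{O_k}(\mathbb R)$. We have
$$\phi_\alpha[A]=\begin{pmatrix}B&K\\K&B\end{pmatrix},\qquad b_{ij}=(1+\varepsilon^2ij)^\alpha,\qquad k_{ij}=\varepsilon^\alpha|i-j|^\alpha .$$
Let $x_j=(-1)^j\binom{k-1}{j}$, so that $\sum_jx_jj^\ell=0$ for $0\le\ell\le k-2$. The binomial series gives $x^TBx=O(\varepsilon^{2k-2})$. Also $x^TKx=\varepsilon^\alpha\kappa(\alpha)$, where
$$\kappa(\alpha)=\sum_{i\ne j}x_ix_j|i-j|^\alpha=2\sum_{d=1}^{k-1}(-1)^d\binom{2k-2}{k-1+d}d^{\,\alpha}.$$

This exponential sum in $\alpha$ has $k-1$ terms, so it has at most $k-2$ real zeros. It vanishes at $\beta=2,4,\dots,2k-4$, because every monomial of $(i-j)^\beta$ then has degree at most $k-2$ in $i$ or in $j$. Hence $\kappa(\alpha)\ne0$. For small $\varepsilon$, the quadratic form of $\phi_\alpha[A]$ is negative at one of the vectors $(x,\pm x)$. ∎

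Since $r(O_k)=k+1$, the gap between $CE_H^\phi(G)$ and $r(G)-2$ is unbounded.

To prove Theorem 1.6, we replace blocks by a larger family. In a graph of maximum degree at most $n-1$, call a set of $n$ vertices a *near-clique* if its non-edges form a nonempty matching. The endpoints of these non-edges are its *tips*.

**Lemma 3.2.** *Let $n\ge5$. Let $G$ be connected with $\Delta(G)\le n-1$, and suppose that $G$ is not a cocktail party graph of degree $n-1$. Then some maximal independent set contains a tip of every near-clique.*

*Proof.* A vertex of a near-clique has at least $n-2$ neighbors inside it, and at most one outside.

Suppose distinct near-cliques $Q,Q'$ share a vertex $u$. Each contains at least $n-1$ elements of $N[u]$, so $|Q\cap Q'|\ge n-2$. If equality held, each of the two vertices of $Q'\setminus Q$ would have at least $n-3$ neighbors in $Q\cap Q'$. Counting these edges from $Q\cap Q'$ would give $2(n-3)\le n-2$, which is false. Hence $|Q\cap Q'|=n-1$.

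Put $U=Q\cup Q'$, and write $Q=U\setminus\{y\}$ and $Q'=U\setminus\{x\}$. Let $\Gamma$ be the graph of non-edges on $U$. It restricts to a matching on $Q$ and on $Q'$, and it has no isolated vertex because $|U|=n+1$.

At most two vertices of $Q\cap Q'$ are $\Gamma$-adjacent to $x$ or $y$. Choose $p\in Q\cap Q'$ that is not one of these, and let $q\in Q\cap Q'$ be its $\Gamma$-neighbor. Then $pq$ is a component of $\Gamma$. So $p$ and $q$ each have $n-1$ neighbors in $U$, and none outside.

We claim that every near-clique $Q''$ meeting $U$ lies in $U$ and contains $p$ and $q$. By symmetry, assume that $Q''$ meets $Q$. If $Q''$ had a vertex $z\notin U$, then $Q''\setminus Q=\{z\}$, and $z$ would have at least $n-2\ge3$ neighbors in $Q$. Each of these has a neighbor outside $U$, so it has $\Gamma$-degree at least two and is $\Gamma$-adjacent to $y$. But $y$ has $\Gamma$-degree at most two. Thus $Q''\subset U$. If $Q''$ omitted $p$ or $q$, then $\Gamma$ would be a perfect matching, and $G$ would be the excluded cocktail party graph. This proves the claim.

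Now consider all sets $U$ arising in this way, together with all near-cliques that meet no other near-clique. By the claim, distinct sets in this family are disjoint. Use the pair $p,q$ in each $U$, and any non-edge in each remaining set, and apply Lemma 2.7. ∎

We also use three known facts.

- **(a)** On every cycle, $\psi_\alpha$ is a preserver for $\alpha\ge1$, and $\phi_\alpha$ for $\alpha\ge2$. On even cycles, $\phi_1$ is not a preserver [10, Theorem 3.2].
- **(b)** Suppose a graph is obtained by gluing two graphs along an edge, and let $\alpha\ge2$. If $\psi_\alpha$ is a preserver for both pieces, then it is one for the whole graph. The same holds for $\phi_\alpha$ [10, Theorems 2.5 and 2.6].
- **(c)** Every connected graph of maximum degree at most $3$, other than $K_4$, has an independent set whose removal leaves a forest [6, 14].

**Proof of Theorem 1.6.** The assertions about even cycles and cocktail party graphs follow from (a), Lemma 3.1 and Theorem 1.1.

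Call a graph *$\beta$-good* if $\psi_\alpha$ and $\phi_\alpha$ preserve $\mathbb P_G(\mathbb R)$ for all $\alpha\ge\beta$. This property passes to subgraphs and can be checked on components. Since $\psi_\alpha(x)=x\phi_{\alpha-1}(x)$ and $\phi_\alpha(x)=x\psi_{\alpha-1}(x)$, Lemma 2.1 gives the following rule.

> **(R)** Let $J$ be independent. If $G-J$ and the graphs induced on the sets $N[v]$, $v\in J$, are $\beta$-good, then $G$ is $(\beta+1)$-good.

*Degree two.* Paths are $1$-good by Theorem 1.3. For an odd cycle, (a) handles $\psi_\alpha$. To handle $\phi_\alpha$, conjugate $A$ by a diagonal sign matrix so that its off-diagonal entries are all nonnegative or all nonpositive. This is possible because the length is odd. In the second case,
$$y^T\phi_1[A]\,y\ge|y|^TA\,|y|\ge0\qquad\text{for all }y.$$
So $\phi_1[A]\succeq0$ in both cases, and Corollary 1.5 applies to $\phi_1[A]$.

For $\Delta\ge3$ we prove the following statement by induction: *a graph of maximum degree at most $\Delta$ is $(\Delta-1)$-good, provided that no component is a cocktail party graph of degree $\Delta$.* Put $n=\Delta+1$. By Theorem 1.1 we may assume that $G$ is connected with more than $n$ vertices, and so contains no $K_n$.

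*Degree three.* No cocktail party graph has degree $3$. We induct on $|V|$.

Suppose $G$ contains $K_4^{(1)}$, with tips $p,q$ and inner vertices $a,b$. Deleting $a,b$ and adding the edge $pq$ gives a smaller graph $G'$ of maximum degree at most $3$. Gluing $G'$ to $K_4$ along $pq$ gives a graph containing $G$, and that graph is $2$-good by (b).

Otherwise, take $J$ from (c). The forest $G-J$ is $1$-good. Each $N[v]$ has at most four vertices, one of which is adjacent to all the others, and it contains no $K_4^{(1)}$. So it induces a chordal graph that is $1$-good by Theorem 1.3. By (R), $G$ is $2$-good.

*Degree at least four.* Take $J$ from Lemma 3.2. The graph $G-J$ has maximum degree at most $\Delta-1$. None of its components is a cocktail party graph of degree $\Delta-1$, since such a component would be a near-clique of $G$ missing $J$. So $G-J$ is $(\Delta-2)$-good by induction.

Let $v\in J$. Then $N[v]$ is not a near-clique, since otherwise $v$ would be adjacent to a tip lying in $J$. So either $|N[v]|\le n-1$, or $N[v]$ has two non-edges with a common endpoint. In both cases it induces a subgraph of $K_n$ minus two adjacent edges. That graph is chordal with $r=n-1$, so it is $(\Delta-2)$-good by Theorem 1.3. Rule (R) completes the induction. ∎

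### 3.2 Graphs of large degree

A matrix is *completely positive* if it is a sum of matrices $ww^T$ with $w$ entrywise nonnegative. On such matrices, the formula of Theorem 1.3 does not need chordality.

**Theorem 3.3.** *Let $G$ be any graph with $r=r(G)\ge3$. Every $f\in\mathcal F_r$ preserves the completely positive matrices in $\mathbb P_G(I)$. For $\alpha>0$, the power $x^\alpha$ preserves the completely positive matrices in $\mathbb P_G([0,\infty))$ if and only if $\alpha\in\mathbb N\cup[r-2,\infty)$.*

*Proof.* In a sum $\sum ww^T\in\mathbb P_G(I)$ with all $w\ge0$ there is no cancellation, so each $w$ is supported on a clique. Group the terms according to a maximal clique containing the support. Maximal cliques have at most $r$ vertices. Distinct maximal cliques $C,C'$ contain non-adjacent vertices $x\in C\setminus C'$ and $y\in C'\setminus C$, so $|C\cap C'|\le r-2$. Lemma 2.5 gives the first assertion, and with it the sufficiency in the second.

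Conversely, let $\alpha\in(0,r-2)\setminus\mathbb N$. There are $u,v\in[0,\infty)^{r-2}$ such that
$$(uu^T+vv^T)^{\circ\alpha}-(uu^T)^{\circ\alpha}-(vv^T)^{\circ\alpha}$$
is not p.s.d. This is [8, Theorem 5.1] for $r\ge4$, and $u=v=1$ works for $r=3$. As in [10], put $a=(1,u,0)$ and $b=(0,v,1)$. The matrix $aa^T+bb^T$ is completely positive with pattern in $K_r^{(1)}$, and the displayed matrix is a Schur complement in its entrywise $\alpha$th power. ∎

Applying Lemma 2.1 to all color classes at once gives a bound that does not involve degrees.

**Theorem 3.4.** *Let $G$ have clique number $\omega\ge2$ and chromatic number $\chi$. Every $f\in\mathcal F_{\omega+\chi}$ preserves $\mathbb P_G(I)$, and all three critical exponents are at most $\omega+\chi-2$. For $\phi_\alpha$, equality holds for every $O_k$.*

*Proof.* Let $A\in\mathbb P_G(\mathbb R)$. Apply (2.2) to each color class $J_s$, and multiply the $\chi$ identities entrywise. This writes $A^{\circ\chi}$ as a sum of p.s.d. matrices $M_1\circ\dots\circ M_\chi$, where $M_s$ is a summand of the splitting for $J_s$.

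If $i\in J_s$ lies in the support of such a product, then $M_s=P_i$, so the whole support lies in $N[i]$. Hence the support is a clique. By (2.1), $A^{\circ\chi}\circ X\succeq0$ whenever $X$ is positive on all cliques.

Iterating Proposition 2.3(2) gives $f(x)=\sum_{j=1}^\chi c_jx^j+x^\chi h(x)$ with $c_j\ge0$ and $h\in\mathcal F_\omega$. This proves the first assertion. Each of $\psi_\alpha,\phi_\alpha$ is $x^\chi$ times one of $\psi_{\alpha-\chi},\phi_{\alpha-\chi}$, so Theorem 1.1 proves the second. Finally, $\omega(O_k)=\chi(O_k)=k$, and Lemma 3.1 gives equality. ∎

### 3.3 Concluding remarks and open problems

Table 3.1 lists the exact thresholds that follow from the results above. Each row concerns p.s.d. matrices of all sizes.

| Matrices | Function | Exact threshold |
|---|---|---|
| Nonnegative, at most $n\ge3$ nonzero entries per row | $x^\alpha$ | $n-2$ |
| Real, at most $n\ge4$ nonzero entries per row, $n$ even | $\psi_\alpha,\ \phi_\alpha$ | $n-2$ |
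| Real, at most $n\ge3$ nonzero entries per row, $n$ odd | $\phi_\alpha$ | $n-1$ |
| Real, $k$-colorable pattern, $k\ge2$ | $\phi_\alpha$ | $2k-2$ |

*Table 3.1: Critical exponents of classes of sparse matrices.*

These results solve extremal problems over classes of graphs. They do not compute the critical exponent of every individual graph. Nor do they answer the question in [10] of whether adding a universal vertex raises $CE_H$ by at most one.

**Open problems:**

1. Does every graph with an edge satisfy $CE_H(G)\le r(G)-1$ and $CE_H^\phi(G)\le2\omega(G)-2$? Theorem 3.4 gives the second inequality for perfect graphs.
2. Is $CE_H^\psi(O_k)\le2k-3$ for all $k$? This is the only case missing from the bound $CE_H^\psi(G)\le\Delta(G)-1$.
3. Let $f:(-R,R)\to\mathbb R$ vanish at $0$ and preserve $\mathbb P_{n+1}((-R,R))$. Must it preserve $\mathbb P_G((-R,R))$ whenever $\Delta(G)\le n-1$?
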